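\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Edot}{E_{\bullet}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\Fl}{{\mathbb F}\ell}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}

\title[Hermitian subspaces and a congruence modulo four]
      {Hermitian subspaces and a congruence\\ modulo four in real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real Schubert calculus, isotropic flag, Hermitian Grassmannian}
\subjclass[2020]{14N15, 14P99}

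\begin{document}

\begin{abstract}
 We give a short proof of the congruence modulo four of Hein, Sottile, and Zelenko for
 symmetric Schubert problems with isotropic flags.
 Counting the eigenvalues of a Hermitian matrix takes the place of the
 Mukhin-Tarasov-Varchenko Theorem.
 An example shows that the congruence, as originally stated, can fail when a real solution
 is Lagrangian.
 We prove it as stated in every other case, and with a corrected count in that one.
\end{abstract}

\maketitle

\section*{Introduction}

Nonreal solutions to real equations come in pairs.
Hein, Sottile, and Zelenko found that for many symmetric Schubert problems their number is
a multiple of four, first for osculating flags~\cite{HSZ16} and then for arbitrary
isotropic flags~\cite{HSZ17}.
Their proof, the only one we know of in this generality, deforms the given instance to one
whose solutions are all real.
That instance comes from the Mukhin-Tarasov-Varchenko Theorem~\cite{MTV,MTV_R}, a deep
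result (see~\cite{LP} for another proof).
The deformation takes place in a family over symmetric powers of a flag manifold, whose
construction uses a transversality theorem for isotropic flags~\cite{General}.

We need none of these three ingredients.
Complex conjugation and the Lagrangian involution generate a group of order four, which
acts freely on the solutions that are not real, Lagrangian, or Hermitian.
So it is enough to deform to an instance with no Lagrangian or Hermitian solutions, and
we need not know how many of its solutions are real.
Lagrangian solutions are avoided by a dimension count.
Hermitian solutions are avoided by choosing flags which ask an $m\times m$ Hermitian matrix
to have a nonreal eigenvalue or more than $m$ eigenvalues.
Such flags exist for every pattern of conjugate pairs, so the deformation can be a line
segment in an affine space.

The use of this instance is the new step.
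The group of order four, Hermitian subspaces, and the observation that real solutions
appear and disappear four at a time are from~\cite[\S\S1.3 and 2]{HSZ16}, and the dimension
count is from~\cite{HSZ17}.
We include their short proofs.
Fixing the pattern of conjugate pairs is also a feature of the degree computations
in~\cite{BL,LP}.
For other congruences and lower bounds in the real Schubert calculus,
see~\cite{FM,HHS,MT}.

The theorem of~\cite{HSZ17} cannot be proved exactly as it is worded, because it is false
for some degenerate instances.
We exhibit one with six solutions whose only real solution has multiplicity four.
The failure is confined to solutions that are both real and Lagrangian, and we show how to
count these so that the congruence holds under the original hypotheses.

Section~\ref{S:one} contains the statement, and Section~\ref{S:two} the proof followed by the
example.

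\section{Symmetric Schubert problems and the congruence}\label{S:one}

Let $V=\C^m\oplus\C^m$, with coordinatewise complex conjugation and the symplectic form
\[
   \langle (x,y),(x',y')\rangle\ =\ x\cdot y'-y\cdot x'\,.
\]
Every real symplectic form has this shape in a suitable real basis.
Let $\angle H$ be the annihilator of a subspace $H\subset V$.
A point $H$ of the Grassmannian $\Gr(m,V)$ is \emph{real} if $\overline{H}=H$,
\emph{Lagrangian} if $\angle H=H$, and \emph{Hermitian} if $\angle H=\overline{H}$.
For the graph of a matrix, these say that the matrix is real, symmetric, or Hermitian.
A complete flag $\Fdot$ is \emph{isotropic} if $\angle F_j=F_{2m-j}$ for all $j$.
Let $\Fl$ be the manifold of isotropic flags.

We identify a partition $\lambda$ with its Young diagram, assumed to be nonempty and to fit
in an $m\times m$ square.
The Schubert variety
\begin{equation}\label{Eq:Schubert}
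   X_\lambda\Fdot\ :=\ \{H\in\Gr(m,V)\mid \dim H\cap F_{m+i-j}\geq i
     \ \text{ for all }(i,j)\in\lambda\}
\end{equation}
has codimension $|\lambda|$, the number of boxes of $\lambda$.
Let $\ell(\lambda)$ be the number of diagonal boxes $(i,i)$, and call $\lambda$
\emph{symmetric} if it equals its transpose.

A \emph{symmetric Schubert problem} is a list $\blambda=(\lambda^1,\dotsc,\lambda^s)$ of
symmetric partitions with $\sum_i|\lambda^i|=m^2$.
By an \emph{instance} of $\blambda$ we always mean a list
$z=(\Fdot^1,\dotsc,\Fdot^s)\in\Fl^s$ of isotropic flags.
Its \emph{solutions} are the points of
\begin{equation}\label{Eq:instance}
   X_{\lambda^1}\Fdot^1\,\cap\,\dotsb\,\cap\,X_{\lambda^s}\Fdot^s\,.
\end{equation}
The instance is \emph{finite} if this intersection is, and then the \emph{multiplicity} of
a solution is the length of the scheme~\eqref{Eq:instance} at that point.
The multiplicities add up to the intersection number $d(\blambda)$ of the Schubert classes.
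As in~\cite{HSZ17}, we take $d(\blambda)\neq0$, so that every instance has a solution.
An instance is \emph{real} if conjugating the flags preserves the set of pairs
$(\lambda^i,\Fdot^i)$.

\begin{theorem}\label{Th:main}
 Let $\blambda$ be a symmetric Schubert problem with $\sum_i\ell(\lambda^i)\geq m+4$, and
 let $z$ be a finite real instance of $\blambda$.
 \begin{enumerate}
  \item If no real solution is Lagrangian, then the number of real solutions, counted with
        multiplicity, is congruent to $d(\blambda)$ modulo four.
  \item Every Lagrangian solution has even multiplicity.
        In particular, {\rm(1)} applies whenever the real solutions are simple.
  \item In all cases, the congruence holds if the multiplicity of each real Lagrangian
        solution is replaced by the number of real solutions into which it splits under a
        small general real perturbation of $z$.
 \end{enumerate}
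\end{theorem}

In (3), the perturbation may be any real instance which is sufficiently close to $z$ and
has no real Lagrangian solution.

\begin{remark}
 Theorem~2 of~\cite{HSZ17} asserts the conclusion of (1) even when there are real
 Lagrangian solutions.
 Example~\ref{Ex:six} disproves this, and with it the osculating
 case~\cite[Cor.~4]{HSZ17}.
\end{remark}

The lower bounds deduced in~\cite{HSZ17} are unaffected, as they follow at once from (1)
and (2).

\begin{corollary}
 If in addition $d(\blambda)\equiv2\pmod 4$, then $z$ has at least two real solutions,
 counted with multiplicity.
\end{corollary}

\section{Proof of Theorem~\ref{Th:main}}\label{S:two}

We first describe how the two involutions act on solutions and how solutions move in a
family.
We then join $z$ by a segment to an instance without Hermitian solutions and count real
points along the segment.

\subsection{Two involutions}

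For an isotropic flag, $\angle H\cap F_{m+j-i}$ is the annihilator of $H+F_{m+i-j}$, so
\[
   \dim(\angle H\cap F_{m+j-i})-j\ =\ \dim(H\cap F_{m+i-j})-i\,.
\]
Thus $H$ satisfies the condition in~\eqref{Eq:Schubert} for the box $(i,j)$ exactly when
$\angle H$ does for the box $(j,i)$.
Hence the automorphism $\angle$ of $\Gr(m,V)$ preserves $X_\lambda\Fdot$ when $\lambda$ is
symmetric.

Call a finite multiset in $\Gr(m,V)$ \emph{stable} if it is preserved by the commuting
involutions $H\mapsto\angle H$ and $H\mapsto\overline{H}$.
We have just seen that the solutions to a finite real instance form a stable multiset.
In any stable multiset, the points that are not real, Lagrangian, or Hermitian fall into
quadruples
\begin{equation}\label{Eq:four}
   H,\quad \overline{H},\quad \angle H,\quad \angle\overline{H}\,.
\end{equation}

Suppose that $\Sigma$ is stable and $\Sigma'$ is a sufficiently close stable multiset of
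the same size.
No point of $\Sigma'$ near a nonreal point of $\Sigma$ is real.
A real point $H\in\Sigma$ that is not Lagrangian is not Hermitian either, and these two
conditions are closed, so the nonreal points of $\Sigma'$ near $H$ or $\angle H$ fall into
quadruples~\eqref{Eq:four}.
Summing over the pairs $\{H,\angle H\}$ gives the following.
\begin{itemize}
 \item[$(*)$] \emph{The real non-Lagrangian points of $\Sigma$, and the real points of
   $\Sigma'$ near them, are equal in number modulo four when counted with multiplicity.}
\end{itemize}

\subsection{Solutions in a family}

We use conservation of number in the following standard form.

\begin{proposition}\label{P:conservation}
 The finite instances form a Zariski open subset of $\Fl^s$, on which the multiset of
 $d(\blambda)$ solutions varies continuously.
 If $t\mapsto z_t$ is a morphism $\C\to\Fl^s$ with $z_0$ finite, then there is a continuous
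 family of multisets $\Sigma_t$, for $t\in\C$, such that $\Sigma_t$ consists of $d(\blambda)$
 solutions to $z_t$ and is the multiset of all solutions whenever $z_t$ is finite.
\end{proposition}

Indeed, openness is semicontinuity of fiber dimension for a proper map.
Over this open set the solutions form a finite flat family, as Schubert varieties are
Cohen-Macaulay (see also~\cite[\S10.2]{Fulton}).
At each of the finitely many $t$ for which $z_t$ is not finite, $\Sigma_t$ is the flat
limit~\cite[III.9.8]{Hartshorne}.

\subsection{Proof of Theorem~\ref{Th:main}}

The two lemmas below are proved after the theorem.

\begin{lemma}\label{L:Hermitian}
 Suppose that $\sum_i\ell(\lambda^i)>m$ and that $a_1,\dotsc,a_s\in\C$ are distinct.
 An instance $(\Edot^1,\dotsc,\Edot^s)$ with $E^i_m=\{(x,a_ix)\mid x\in\C^m\}$ for all $i$
 has no Hermitian solution.
\end{lemma}

\begin{lemma}\label{L:Lagrangian}
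 If $\sum_i\ell(\lambda^i)\geq m+4$, then the instances having a Lagrangian solution form
 a closed subvariety $D\subset\Fl^s$ of codimension at least two.
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{Th:main}$]
 Let $z=(\Fdot^1,\dotsc,\Fdot^s)$.
 The pairs $(\lambda^i,\Fdot^i)$ are distinct, for a repeated condition would
 give~\eqref{Eq:instance} positive dimension.
 Conjugation therefore permutes them by an involution $\sigma$ of $\{1,\dotsc,s\}$.
 Let
\[
   M\ :=\ \{(\Edot^1,\dotsc,\Edot^s)\in\Fl^s\mid
            \overline{\Edot^i}=\Edot^{\sigma(i)}\ \text{ for all }i\}\,.
\]
 This set of real instances is a product of copies of $\Fl(\R)$ and $\Fl$.
 A general real isotropic flag is opposite to every $\Fdot^i$, and the isotropic flags
 opposite to it form a big cell $A\simeq\C^{m^2}$, with coordinates defined over $\R$.
 Then $R:=M\cap A^s$ is a real form of the vector space $A^s$.
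 It contains $z$ and is dense in $M$.

 Choose distinct $a_1,\dotsc,a_s$ with $\overline{a_i}=a_{\sigma(i)}$.
 Let $\Edot^i$ be the isotropic flag with $E^i_j=\{(x,a_ix)\mid x\in\C^j\subset\C^m\}$ for
 $j\leq m$.
 By Lemma~\ref{L:Hermitian}, this gives a point of $M$ with no Hermitian solution.
 Having no Hermitian solution is an open condition, since the Hermitian subspaces form a
 compact set.
 It thus holds on a nonempty open subset $U$ of $R$, and $U$ is Zariski dense in $A^s$.

 By Lemma~\ref{L:Lagrangian}, the cone $\{z+c(p-z)\mid p\in D\cap A^s,\ c\in\C\}$ has
 codimension at least one in $A^s$.
 So we may choose a finite instance $w\in U$ outside this cone.
 Set
\[
   z_t\ :=\ z+t(w-z)\,.
\]
 Then $z_t$ has no Lagrangian solution for $t\neq0$.
 Let $\Sigma_t$ be as in Proposition~\ref{P:conservation}.
 It is stable for all but finitely many $t\in[0,1]$, and hence for all of them by
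 continuity.
 Let $r(t)$ be its number of real points, counted with multiplicity.

 As $\Sigma_1$ has no Lagrangian or Hermitian points, its nonreal points fall into
 quadruples, and so $r(1)\equiv d(\blambda)\pmod 4$.
 Under the hypothesis of (1), no $\Sigma_t$ has a real Lagrangian point.
 By $(*)$, the residue of $r(t)$ modulo four is locally constant on $[0,1]$.
 Thus $r(0)\equiv d(\blambda)\pmod 4$, which is~(1).

 For (2), let $H$ be a Lagrangian solution to $z$.
 For small $t>0$, the involution $\angle$ pairs off the points of $\Sigma_t$ near $H$, so
 their number is even.
 For (3), apply (1) to the perturbed instance (such as $z_t$ for small $t>0$), and compare
 its solutions with those of $z$ using $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:Hermitian}$]
 Suppose that $H$ is a Hermitian solution, and consider its eigenspaces
 $K_i:=\{x\in\C^m\mid(x,a_ix)\in H\}$.
 The last diagonal box of $\lambda^i$ gives $\dim K_i=\dim H\cap E^i_m\geq\ell(\lambda^i)\geq 1$.
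 Since $\overline{H}=\angle H$, for $x\in K_i$ and $y\in K_j$ we have
\[
   0\ =\ \bigl\langle(x,a_ix),\overline{(y,a_jy)}\bigr\rangle
    \ =\ (\overline{a_j}-a_i)\;x\cdot\overline{y}\,.
\]
 Taking $i=j$ and $x=y\neq0$ shows that each $a_i$ is real.
 Taking $i\neq j$ then shows that the $K_i$ are mutually orthogonal.
 Therefore $\sum_i\ell(\lambda^i)\leq\sum_i\dim K_i\leq m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:Lagrangian}$]
 The Lagrangian Grassmannian $\LG(V)$ has dimension $\frac12(m^2+m)$, and its Schubert
 variety $X_\lambda\Fdot\cap\LG(V)$ has codimension $\frac12(|\lambda|+\ell(\lambda))$, the
 number of boxes of $\lambda$ on or above the diagonal~\cite[Ch.~III]{FP}.
 As the symplectic group is transitive on both $\LG(V)$ and $\Fl$, this is also the
 codimension in $\Fl$ of $\{\Fdot\mid H\in X_\lambda\Fdot\}$ for each $H\in\LG(V)$.
 Letting $H$ vary over the projective variety $\LG(V)$ shows that $D$ is closed, of
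 codimension at least
\[
   \frac12\sum_i\bigl(|\lambda^i|+\ell(\lambda^i)\bigr)-\frac12(m^2+m)
   \ =\ \frac12\Bigl(\sum_i\ell(\lambda^i)-m\Bigr)\ \geq\ 2\,.\qedhere
\]
\end{proof}

We close by showing that the hypothesis in Theorem~\ref{Th:main}(1) cannot be dropped.
The reduction of the following Schubert problem to factoring a polynomial is due to Hein,
Hillar, and Sottile~\cite{HHS}.

\begin{example}\label{Ex:six}
 Let $m=3$ and let $\blambda$ consist of $(2,2)$ and five copies of $(1)$, so that
 $\sum_i\ell(\lambda^i)=7=m+4$.
 Realize $V$ as the polynomials in $u$ of degree at most five, with the real symplectic form
\[
   \langle p,q\rangle\ =\ \sum_{k=0}^5(-1)^k\,p^{(k)}(a)\,q^{(5-k)}(a)\,.
\]
 Differentiating shows that this does not depend on $a$.
 Let $F_j(a)$ consist of the multiples of $(u-a)^{6-j}$, and $F_j(\infty)$ of the polynomials
 of degree less than $j$.
 These flags are isotropic, and they osculate the curve $a\mapsto(u-a)^5$.
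 Put
\[
   f\ :=\ 12u^5+40u^3+60u\,,\qquad\text{so that}\qquad f'\ =\ 60(u^2+1)^2\,.
\]
 Since $f(\pm\sqrt{-1})\neq0$, the roots $t_1,\dotsc,t_5$ of $f$ are distinct.
 Consider the real instance
\[
   X_{(2,2)}\Fdot(\infty)\,\cap\,X_{(1)}\Fdot(t_1)\,\cap\,\dotsb\,\cap\,X_{(1)}\Fdot(t_5)\,.
\]

 The hypersurface $X_{(1)}\Fdot(a)$ has the equation $W(a)=0$, where $W$ is the Wronskian of
 a basis of $H$.
 A point of $X_{(2,2)}\Fdot(\infty)$ has a basis with degrees $n_1<n_2<n_3$, where
 $n_2\leq2$, and its Wronskian has degree $n_1+n_2+n_3-3$.
 For a solution $W$ has five roots, so the degrees are $1,2,5$.
 Thus all solutions lie in the open Schubert cell, which has coordinates
\[
   p_1=u+\alpha\,,\qquad p_2=u^2-\beta\,,\qquad
   p_3=u^5+\gamma u^4+\delta u^3+\varepsilon\,.
\]
 Here $W(0)=2\varepsilon$ and
\[
   W'\ =\ (p_1p_2'-p_1'p_2)\,p_3'''\ =\
   60\,(u^2+2\alpha u+\beta)\,(u^2+\tfrac25\gamma u+\tfrac1{10}\delta)\,.
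\]
 As $W-f$ has degree at most four, its coefficients generate the same ideal as
 $W(t_1),\dotsc,W(t_5)$.
 So $\varepsilon=0$, and the scheme of solutions is the fiber over $(u^2+1)^2$ of the
 multiplication map $(g,h)\mapsto gh$ on pairs of monic quadratics.

 A general nearby monic quartic has two roots near $\sqrt{-1}$ and two near $-\sqrt{-1}$.
 Of its six factorizations $gh$, four are near $g=h=u^2+1$, and the other two have $g$ near
 $(u\pm\sqrt{-1})^2$.
 Our instance therefore has two simple nonreal solutions and one real solution of
 multiplicity four, the Lagrangian subspace spanned by $u$, $u^2-1$, and $u^5+10u^3$.
 Neither four nor one is congruent to $d(\blambda)=6$ modulo four.
 When the nearby quartic is real, exactly two of its factorizations are real, in agreement
 with Theorem~\ref{Th:main}(3).

 The step of~\cite{HSZ17} that fails here is its Proposition~9, which
 extends~\cite[Lemma~5]{HSZ16} to a fiber containing fixed points of the involution.
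 The map $(g,h)\mapsto gh$, with the involution exchanging $g$ and $h$, is a counterexample
 to that extension.
\end{example}

\end{document}
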